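\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{An elementary bound for the index of the subgroup generated by derangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a transitive permutation group of degree $n>1$, and let $D(G)$ be
the subgroup generated by its derangements. Bailey, Cameron, Giudici and Royle
showed that $|G:D(G)|\leqslant\sqrt{n}-1$ unless $G$ is a primitive affine
group. Their proof uses the O'Nan--Scott Theorem, the classification of finite
simple groups, and computer calculations. We give a short proof which needs
only Sylow's theorems and counting.

A further elementary argument shows that, for $n\geqslant4$, every exception is
a Frobenius group. This was conjectured by the same authors, and recently
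proved by Gao and Yang using the classification.
\end{abstract}

\section{Introduction}

A \emph{derangement} is a permutation which moves every point. By a theorem of
Jordan~\cite{jordan} from 1872, the derangements in a finite transitive group
$G$ of degree $n>1$ generate a non-trivial normal subgroup $D(G)$.
Zantema~\cite{zantema} showed that this subgroup is transitive. Its index can
be as large as $n-1$, as happens in the group of all maps $x\mapsto ax+b$
($a\ne0$) of a field of order $n$. The main results of Bailey, Cameron, Giudici
and Royle~\cite[Theorems 1.4 and 1.5]{bcgr} say that, away from primitive
affine groups, the index is much smaller.

\begin{theorem}\label{t:imprim}
Every transitive imprimitive group $G$ of degree $n$ satisfies
$|G:D(G)|\leqslant\sqrt{n}-1$. The bound is attained whenever $n$ is the square
of a prime power.
\end{theorem}

\begin{theorem}\label{t:prim}
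Every primitive group $G$ of degree $n>1$ either is of affine type or satisfies
$|G:D(G)|\leqslant\sqrt{n}-1$.
\end{theorem}

The first of these has a short proof. For the second, the argument
in~\cite{bcgr} goes through the types in the O'Nan--Scott Theorem. It uses the
fact that a non-abelian simple group has no fixed-point-free automorphism, the
tables of minimal degrees and outer automorphism groups of the simple groups,
and computer checks of small cases.

Our purpose is to prove Theorem~\ref{t:prim} with none of these tools, and with
no division into types. Suppose that the bound fails. Two applications of the
Frattini argument produce a regular abelian subgroup $A$ of $D(G)$. A double
count shows that distinct elements of $D(G)$ agree on fewer than $n/k$ points,
where $k$ is the least non-trivial subdegree of $D(G)$. But, for a suitable
$a\ne1$ in $A$, every conjugate of $a$ agrees with some element of $A$ on at
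least $n/k$ points. So these conjugates lie in $A$, and $G$ is affine.

It was conjectured in~\cite{bcgr} that the bound also holds for primitive
affine groups other than Frobenius groups. Garzoni~\cite{garzoni} proved this
for large $n$, and Gao and Yang~\cite{gy} obtained the full statement:

\begin{theorem}\label{t:frob}
If $G$ is transitive of degree $n\geqslant4$ and $|G:D(G)|>\sqrt{n}-1$, then
$G$ is a primitive Frobenius group.
\end{theorem}

Both papers depend on the classification of finite simple groups. In
particular, Gao and Yang quote Theorem~\ref{t:prim} from~\cite{bcgr}, and then
analyse the quasisimple and extraspecial factors of a primitive linear group.
We show that Theorem~\ref{t:frob} also has an elementary proof.

Theorem~\ref{t:imprim} is proved in Section~\ref{s:basic}, and
Theorem~\ref{t:prim} in Section~\ref{s:prim}. Section~\ref{s:affine} is needed
only for Theorem~\ref{t:frob}. We do not recover the finer information
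in~\cite{bcgr} about particular types of primitive group.

\section{The basic results}\label{s:basic}

Throughout, $G$ is a transitive permutation group on a finite set $\Omega$ of
size $n>1$. We write
\[D=D(G),\qquad m=|G:D|,\]
and $\pi(g)$ is the number of fixed points of $g$. The \emph{Frattini argument}
is the following consequence of Sylow's theorems: if $Y$ is normal in a finite
group $X$ and $P$ is a Sylow subgroup of $Y$, then $X=N_X(P)Y$.

The material in this section is known. The first lemma is
Zantema's~\cite{zantema}, and the rest is a rearrangement of arguments
in~\cite[Section 2]{bcgr}. We give the proofs so that the paper is
self-contained.

\begin{lemma}\label{l:zantema}
The group $D$ is transitive, and each element of $G\setminus D$ fixes exactly
one point.
\end{lemma}

\begin{proof}
If $D$ has $t$ orbits, then the Orbit-Counting Lemma for $G$ and for $D$ gives
\[\sum_{g\in G\setminus D}(\pi(g)-1)=-(t-1)|D|.\]
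No term on the left is negative. Hence $t=1$ and every term is zero.
\end{proof}

\begin{lemma}\label{l:orbits}
Let $\alpha\in\Omega$ and $M\leqslant G_\alpha$.
\begin{enumerate}\itemsep0pt
\item[\rm(a)] If $\beta\ne\alpha$, then
$|\beta^M|=|MD:D|\cdot|\beta^{M\cap D}|$.
\item[\rm(b)] If $\Delta$ is an $M$-invariant subset of $\Omega$ containing
$\alpha$, then $|MD:D|$ divides $|\Delta|-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:zantema} we have $M_\beta\leqslant M\cap D$, which gives (a).
Summing over the $M$-orbits in $\Delta\setminus\{\alpha\}$ gives (b).
\end{proof}

Since $D$ is transitive, $G_\alpha D=G$. So we may take $M=G_\alpha$ and
$|MD:D|=m$ in the lemma; in particular, $n\equiv1\pmod m$. All three theorems
concern the situation in which $m>\sqrt{n}-1$, that is,
\begin{equation}\label{e:large}
n<(m+1)^2.\tag{$*$}
\end{equation}

\begin{lemma}\label{l:divisor}
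Assume \eqref{e:large}. If $d>1$ divides $n$ and $d\equiv1\pmod m$, then $d=n$.
\end{lemma}

\begin{proof}
We also have $n/d\equiv1\pmod m$. If $d<n$, then both $d$ and $n/d$ are at
least $m+1$, contrary to \eqref{e:large}.
\end{proof}

\paragraph{Proof of Theorem~\ref{t:imprim}}
A block containing $\alpha$ is $G_\alpha$-invariant, so its size is a divisor
of $n$ congruent to $1$ modulo $m$. Thus \eqref{e:large} implies that $G$ is
primitive, by Lemma~\ref{l:divisor}.

For equality, take the group of maps $v\mapsto\lambda v+w$ ($\lambda\ne0$) of
the plane $\mathbb{F}_q^2$. Each parallel class of lines is a system of blocks.
The derangements are the non-identity translations, so $m=q-1$.\qed

\section{Primitive groups}\label{s:prim}

\subsection{A regular abelian subgroup}

Sylow normalisers have been used before to study the quotient $G/D$; see
\cite[Section 3]{bcgs}, which builds on work of Espuelas. Here we use them to
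find a divisor of $n$ to which Lemma~\ref{l:divisor} applies.

\begin{lemma}\label{l:regular}
Assume \eqref{e:large}. Then $D$ contains a regular abelian subgroup.
\end{lemma}

\begin{proof}
Let $p$ be a prime dividing $n$, let $Q$ be a Sylow $p$-subgroup of $D_\alpha$
(possibly trivial), and let $F$ be the set of fixed points of $Q$. The group
$L=N_G(Q)$ preserves $F$. The Frattini argument gives
$G_\alpha=L_\alpha D_\alpha$, so $G=L_\alpha D$. Hence $|F|\equiv1\pmod m$, by
Lemma~\ref{l:orbits}(b).

Let $P$ be a Sylow $p$-subgroup of $L\cap D=N_D(Q)$. Since $p$ divides
$|D:D_\alpha|$, the group $Q$ is not a Sylow subgroup of $D$, and so $Q<P$.
Define $A$ and $d$ by
\[A/Q=Z(P/Q),\qquad d=|A:Q|>1.\]
As $|A|$ is a power of $p$ dividing $|D|=n|D_\alpha|$, we see that $d$ divides
$n$. For each $\beta\in F$, the group $Q$ is a Sylow $p$-subgroup of $D_\beta$,
so $A_\beta=Q$. Thus every $A$-orbit in $F$ has length $d$.

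We claim that $d\equiv1\pmod m$. The group $M=N_L(P)$ normalises $A$. The
Frattini argument gives $L=M(L\cap D)$, so $G=MD$. Let $r$ be a prime dividing
$m$, and $R$ a Sylow $r$-subgroup of $M$. Then $|RD:D|$ is the full power of
$r$ dividing $m$. Since $|F|\equiv1\pmod r$, the group $R$ fixes some
$\beta\in F$, and therefore preserves $\beta^A$. By Lemma~\ref{l:orbits}(b),
$|RD:D|$ divides $d-1$. This holds for each $r$, and the claim follows.

Now Lemma~\ref{l:divisor} gives $d=n$. So $F=\Omega$ and $Q=1$, and $A=Z(P)$ is
abelian and regular.
\end{proof}

\subsection{Fixed points}

Let $k$ be the least length of a $D_\alpha$-orbit in
$\Omega\setminus\{\alpha\}$; this does not depend on $\alpha$. The next proof
adapts a standard count for the distinguishing numbers of a coherent
configuration, which were introduced by Babai~\cite{babai}; see also~\cite{pv}
for their relation to fixed points. Conjugating by elements of $G$, rather than
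just of $D$, gains a factor $m$.

\begin{lemma}\label{l:fix}
Assume \eqref{e:large}. Then $\pi(x)<n/k$ for every $x\in D\setminus\{1\}$.
\end{lemma}

\begin{proof}
Choose a point $\beta$ moved by $x$. We count the pairs $(\gamma,\delta)$ such
that $\delta\ne\beta$ and $\delta\in\beta^{D_\gamma}$.

In such a pair $\gamma\ne\beta$. For each $\gamma\ne\beta$,
Lemma~\ref{l:orbits}(a) and \eqref{e:large} give
$|\beta^{D_\gamma}|\leqslant(n-1)/m<m+2$, which leaves at most $m$ choices for
$\delta$. So there are at most $(n-1)m$ pairs.

By Lemma~\ref{l:orbits}(a) again, there are at least $mk$ points of the form
$\delta=\beta^{xg}$ with $g\in G_\beta$, and none of them is $\beta$. The
element $g^{-1}xg$ of $D$ maps $\beta$ to $\delta$, so each of its $\pi(x)$
fixed points $\gamma$ gives a pair $(\gamma,\delta)$. Hence
$mk\,\pi(x)\leqslant(n-1)m$.
\end{proof}

\paragraph{Proof of Theorem~\ref{t:prim}}
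Assume \eqref{e:large}, and let $A$ be a regular abelian subgroup of $D$. The
\emph{graph} of a permutation $x$ is the set
$\{(\beta,\beta^x):\beta\in\Omega\}$. Since $A$ is regular and abelian, its
orbits on $\Omega\times\Omega$ are precisely the graphs of its elements. So any
$D$-orbit of size $nk$ on $\Omega\times\Omega$ is the union of the graphs of
$k$ elements of $A$.

By the definition of $k$, there is such an orbit $\Gamma$ consisting of pairs
of distinct points. Choose $a\in A$ whose graph lies in $\Gamma$; then $a\ne1$.
For any $g\in G$, the graph of $a^g$ lies in $\Gamma^g$, which is also a
$D$-orbit of size $nk$ because $D$ is normal. By the pigeonhole principle,
$a^g$ agrees with some $c\in A$ on at least $n/k$ points. Lemma~\ref{l:fix},
applied to $a^gc^{-1}\in D$, shows that $a^g=c$.

Thus the conjugates of $a$ lie in $A$, and generate a non-trivial abelian
normal subgroup of $G$. A minimal normal subgroup of $G$ inside it is
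elementary abelian, and is transitive (hence regular) because $G$ is primitive.
So $G$ is of affine type.\qed

\section{Affine primitive groups}\label{s:affine}

We now prove Theorem~\ref{t:frob}. Two of the ingredients appear in the work of
Gao and Yang: Case~1 below is essentially \cite[Proposition 2.4]{gy}, and
vectors with largest stabiliser are counted, for extraspecial and related
groups, in \cite[Proposition 6.1]{gy}. The saving comes from passing first to a
Sylow normaliser, so that quasisimple groups never arise, and then to a minimal
subgroup whose structure need not be determined.

\paragraph{Proof of Theorem~\ref{t:frob}}
By Theorems~\ref{t:imprim} and~\ref{t:prim}, $G$ is primitive and affine. So we
may take $\Omega$ to be a vector space $V$ over $\mathbb{F}_p$, with
$G_0\leqslant\mathrm{GL}(V)$. Since $n\geqslant4$, we have $m>1$, and so
$G_0\ne1$. Call a subgroup of $G_0$ \emph{semiregular} if it acts semiregularly
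on $V\setminus\{0\}$. We must show that $G_0$ is semiregular. We suppose not,
and derive the contradiction $m\leqslant\sqrt{n}-1$. We use Bernoulli's
inequality in the form
\begin{equation}\label{e:bern}
\frac{t}{2}\,(n^{1/t}-1)\leqslant\sqrt{n}-1\qquad(t\geqslant2).
\end{equation}

Some element of $G_0$ of prime order $q$ fixes a non-zero vector. It lies in
$D_0$ by Lemma~\ref{l:zantema}, so $D_0$ has a Sylow $q$-subgroup $S$ which is
not semiregular. Let $H=N_{G_0}(S)$. The Frattini argument gives $HD=G$, so $H$
is irreducible on $V$, by Lemmas~\ref{l:orbits}(b) and~\ref{l:divisor}.

Choose $Q\leqslant S$ minimal subject to being normal in $H$ and not
semiregular. By irreducibility its fixed space $C_V(Q)$ is zero; in particular,
$q\ne p$. Since $Q\leqslant H\cap D$, Lemma~\ref{l:orbits}(a) gives
\begin{equation}\label{e:orbit}
|v^H|\geqslant m\,|Q:Q_v|\geqslant2m\qquad(v\ne0).
\end{equation}

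\subparagraph{Case 1:} $Q$ is abelian. By Clifford's Theorem,
$V=V_1\oplus\cdots\oplus V_t$, where the $V_i$ are the homogeneous components
for $Q$, and $H$ permutes them transitively. Some $x\ne1$ in $Q$ has
$C_V(x)\ne0$. This subspace is $Q$-invariant, so $x$ acts trivially on an
irreducible $Q$-submodule, and hence on some $V_i$. Therefore $t\geqslant2$.
Taking $v\in V_1$ in \eqref{e:orbit} gives $2m\leqslant t(n^{1/t}-1)$, and
\eqref{e:bern} gives the contradiction.

\subparagraph{Case 2:} $Q$ is non-abelian. Let $X$ be the set of non-identity
elements of $Q$ which fix a non-zero vector. We first show that
\begin{equation}\label{e:dim}
x^q=1\quad\text{and}\quad|C_V(x)|=n^{1/q}\qquad(x\in X).
\end{equation}
The centre $Z(Q)$, the Frattini subgroup $\Phi(Q)$, and the centraliser in $Q$
of the second centre $Z_2(Q)$ are proper characteristic subgroups of $Q$. By
minimality, none of them meets $X$. Since $x^q\in\Phi(Q)$, we get $x^q=1$.
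Also, there is $y\in Z_2(Q)$ with $x^y=xz$, where $1\ne z\in Z(Q)$. Then $z$
has order $q$ and fixes no non-zero vector, so $1+z+\cdots+z^{q-1}=0$ on $V$.
It follows that the linear maps
\[e_i=\frac1q\sum_{j=0}^{q-1}(xz^i)^j\qquad(0\leqslant i<q)\]
have sum $1$, and that $e_i$, which is a projection onto $C_V(xz^i)$, vanishes
on $C_V(xz^l)$ for $0\leqslant l<q$, $l\ne i$. So $V$ is the direct sum of the
$q$ spaces $C_V(xz^i)$. These have equal size, because $xz^i=x^{y^i}$. This
proves \eqref{e:dim}.

Choose $v\ne0$ so that $K=Q_v$ has the largest possible order; then
$|K|\geqslant q$. Each vector in $v^H$ is fixed by $|K|-1$ elements of $X$, so
\eqref{e:orbit} and \eqref{e:dim} give
\begin{equation}\label{e:count}
m\,|Q:K|\,(|K|-1)\leqslant|X|\,(n^{1/q}-1).
\end{equation}

\subparagraph{Case 2A:} $q$ is odd. The left side of \eqref{e:count} is at
least $\frac23m|Q|$, and the right side is at most $|Q|(n^{1/3}-1)$. Now
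\eqref{e:bern}, with $t=3$, gives the contradiction.

\subparagraph{Case 2B:} $q=2$. It is enough to show that $X$ contains no coset
$Ku$, for then $|X|\leqslant|Q:K|(|K|-1)$, and \eqref{e:count} gives
$m\leqslant\sqrt{n}-1$.

Suppose that $Ku\subseteq X$, and let $E=K\cup Ku$. Every non-identity element
of $E$ lies in $X$, and so is an involution. Hence $E$ is an elementary abelian
group of order $2|K|$. Since $p$ is odd, $V$ has a basis of common eigenvectors
for $E$. By the choice of $K$, no basis vector is fixed by all of $E$, so each
is fixed by exactly half of the elements of $E$. Thus the average of
$\dim C_V(x)$ over $x\in E$ is $\frac12\dim V$. This is impossible, because
$\dim C_V(x)$ equals $\frac12\dim V$ for $x\ne1$, by \eqref{e:dim}, and equals
$\dim V$ for $x=1$.\qed

\begin{thebibliography}{9}

\bibitem{babai}
L. Babai, On the order of uniprimitive permutation groups,
\textit{Ann. of Math.} (2) \textbf{113} (1981), 553--568.

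\bibitem{bcgs}
R. A. Bailey, P. J. Cameron, N. Gavioli and C. M. Scoppola,
The derangements subgroup in a finite permutation group and the
Frobenius--Wielandt Theorem, arXiv:2501.17545.

\bibitem{bcgr}
R. A. Bailey, P. J. Cameron, M. Giudici and G. F. Royle,
Groups generated by derangements,
\textit{J. Algebra} \textbf{572} (2021), 245--262; arXiv:2004.01950.

\bibitem{gy}
X. Gao and Y. Yang,
A sharp index bound for the subgroup generated by derangements,
arXiv:2612.28494.

\bibitem{garzoni}
D. Garzoni, Derangements in non-Frobenius groups, arXiv:2409.03305.

\bibitem{jordan}
C. Jordan, Recherches sur les substitutions,
\textit{J. Math. Pures Appl.} (2) \textbf{17} (1872), 351--367.

\bibitem{pv}
I. Ponomarenko and A. Vasil'ev, Cartan coherent configurations,
arXiv:1602.07132.

\bibitem{zantema}
H. Zantema, Integer valued polynomials over a number field,
\textit{Manuscripta Math.} \textbf{40} (1982), 155--203.

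\end{thebibliography}

\end{document}
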